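\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\ve}{\varepsilon}
\newcommand{\da}{\downarrow}
\newcommand{\E}{\mathbb{E}}

\begin{document}

\title{\textbf{A short proof of stochasticity in nearly-elastic systems}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A particle moving among several wells loses a small fraction of its speed at every collision. Freidlin and Hu showed that, after a random regularization, its slow motion converges to a process on a graph which is random only at the vertices. We give a short proof. The branching probabilities, with an exponential error bound, are obtained by subtracting one identity from another. No central or local limit theorem, renewal theorem or tightness argument is used.
\end{abstract}

\section{Introduction}

Let a particle run back and forth between two walls, with a third, lower wall standing between them. It passes over the middle wall as long as its speed exceeds a level $v^*$. Suppose that the outer walls take away fractions $\ve c_1$ and $\ve c_2$ of the speed at each collision, $0<\ve\ll1$. After about $1/\ve$ collisions the speed drops to $v^*$, and the particle is caught in the well next to the wall it hit last. The outcome depends on the parity of a large number and has no limit as $\ve\da0$.

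Freidlin and Hu [6] showed that a limit appears if noise of intensity $\delta$ is added to the losses. For any number of wells, the slow component of the motion lives on a tree (compare with [7], Ch.~8, and [3]). As $\ve\da0$ and then $\delta\da0$, it converges to a process that is deterministic on the edges and chooses between the two edges below a vertex with odds $c_1:c_2$. This is the main theorem of [6] (Theorem 3.2 there, with Theorem 3.1 as its two-well case).

The difficult part is the parity of the step at which a random walk crosses a distant level. In [6] it is handled by the central limit theorem, the local limit theorem, a partition into about $\ve^{-1/4}$ cells and the strong law of large numbers. The same method is used in [9]. One could instead appeal to the renewal theorem ([5], Ch.~XI), but that theorem contains the whole difficulty. Moreover, the law of the steps depends on $\ve$, so a uniform version is needed, such as the coupling estimates of [2] provide (see also [1], Ch.~VII).

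We work directly with the parity probability as a function of the level. It satisfies a one-step equation. Integrating this equation gives one identity, iterating it gives another, and their difference is a contraction. Convergence, the value of the limit and uniformity in $\ve$ all follow from this one inequality.

The ingredients are classical. The integrated identity expresses the stationary delay of renewal theory. Its discrete form identifies the limit in the theorem of Erd\H{o}s, Feller and Pollard [4] (see [10] for bounded steps). Removing a fixed part of a kernel is Doeblin's device, applied to renewal equations in [2] and [8]. The saving here comes from choosing the removed part to be the stationary delay itself, so that nothing is left to couple or to identify.

In Section 2 we compare the trajectory with finitely many deterministic paths. This replaces the corrector, Gronwall and tightness arguments of [6], and the only tool is Doob's maximal inequality. Section 3 completes the proof, including the existence of the inner limit for each $\delta>0$. Section 4 covers the other regularization, by a random initial point (Theorem 2.1 of [6]). We do not prove the two extensions stated as Theorems 4.1 and 5.1 of [6]. Section 5 shows that both need to be amended.

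\section{The model problem}

Walls stand at points $q_1<\dots<q_n$, and the particle moves freely between collisions. The outer walls always reflect it. The interior walls have distinct positive heights, and such a wall reflects the particle when the speed $v$ does not exceed its height. The \emph{well} of the particle is the interval between the nearest reflecting walls. Let $m_i$ be the width of well $i$. If this well contains walls, let $v_i^*$ be the greatest of their heights; at this speed the well splits into a left and a right part. The pairs (energy, well) form a tree $\Gamma$ with one edge $I_i$ for each well. Length on $\Gamma$ is measured by the energy $H=v^2/2$.

When the particle hits the left ($j=1$) or the right ($j=2$) side of well $i$, its speed is multiplied by
$$1-\ve\gamma,\qquad \gamma=c_j^{(i)}(v)+\delta\,\xi .$$
Here $c_j^{(i)}$ is smooth and positive on $[0,\infty)$, and $\delta\ge0$. At each collision $\xi$ is a new independent copy of a bounded positive random variable $\xi_j^{(i)}$ with a continuous density. Coefficients attached to the walls, rather than to the wells, are a special case.

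Fix an initial point with speed $v_0>0$ and a number $\delta$. Then $\gamma$ stays between two positive constants. We take $\ve$ so small that $\ve\gamma\le1/2$ and no collision passes two of the levels $v_i^*$.

We use the slow time, which is the physical time multiplied by $\ve$. Let $\widehat Y^{\ve,\delta}_t$ be the position on $\Gamma$, made continuous by interpolating linearly in $H$ between collisions. Any other interpolation within $O(\ve)$ of this one would serve equally well. Put
$$C_j^{(i)}=c_j^{(i)}+\delta\,\E\xi_j^{(i)},\qquad \overline C^{(i)}=\tfrac12\big(C_1^{(i)}+C_2^{(i)}\big).$$
The averaged equation of [6] on $I_i$ is
$$\dot H=-2\,\frac{C_1^{(i)}+C_2^{(i)}}{T_i(H)}\,H,\qquad T_i(H)=\frac{2m_i}{\sqrt{2H}} .\eqno(2.1)$$
In the variable $w=1/v$ it reads $\dot w=\overline C^{(i)}/m_i$.

A \emph{route} is a path in $\Gamma$ going down from the initial point to an exterior vertex. There are finitely many routes. Let $y_r^\delta(t)$ move along the route $r$ according to (2.1). It reaches the value $w$ at the time
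$$\tau_r(w)=\int_{1/v_0}^{w}\frac{m_i\,du}{\overline C^{(i)}(1/u)},$$
where $i$ is the well of $r$ that corresponds to the speed $1/u$. The integrand lies between two positive constants, so $\tau_r$ and its inverse are Lipschitz. Denote by $r^\ve$ the route which the particle actually takes.

\medskip
\textbf{Lemma 2.1} \textit{For each $T<\infty$, the distance between $\widehat Y^{\ve,\delta}_t$ and $y^\delta_{r^\ve}(t)$ tends to zero in probability as $\ve\da0$, uniformly in $t\in[0,T]$.}

\medskip
\textit{Proof}: Let $t_k$ be the time of the $k$-th collision, $\gamma_k$ its coefficient and $w_k$ the value of $w$ after it, with $t_0=0$, $w_0=1/v_0$. Choose $A$ such that $\tau_r(A)>T$ for all $r$, and stop at the first index $\nu$ with $w_\nu>A$. Since $w_k=w_{k-1}/(1-\ve\gamma_k)$, we have $\nu=O(1/\ve)$. All constants in $O(\cdot)$ are non-random.

Below, $m$, $C_j$ and $\overline C$ refer to the well of the $k$-th collision and to the incoming speed, and $j$ is the side that is hit. We have
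$$w_k-w_{k-1}=\ve\gamma_kw_{k-1}+O(\ve^2),\qquad t_k-t_{k-1}=\ve m\,w_{k-1}\quad(k\ge2).$$
Put $D_k=\tau_{r^\ve}(w_k)-t_k$ and $a_k=m\,w_{k-1}/\overline C$. Then $D_0=0$ and
$$D_k-D_{k-1}=\ve a_k(\gamma_k-C_j)+\ve a_k(C_j-\overline C)+O(\ve^2).\eqno(2.2)$$
The exceptions are the first collision and those that change the well. There are at most $n$ of them, and for each the error in (2.2) is $O(\ve)$.

The first terms in (2.2) are martingale differences of size $O(\ve)$. By Doob's inequality, the maximum modulus of their partial sums is $O(\sqrt\ve)$ in $L^2$. The second terms are $\pm\ve a_k(C_1-C_2)/2$ with alternating signs. Within one well, two consecutive ones add up to $O(\ve^2)$, so their partial sums are $O(\ve)$. Hence $\max_{k\le\nu}|D_k|\to0$ in probability.

In particular, $t_\nu>T$ with probability tending to one. The steps of $t_k$ and $w_k$ are $O(\ve)$ and $\tau_r^{-1}$ is Lipschitz, so the two paths have uniformly close values of $w$, and hence of $H$. They lie on the same route, and the lemma follows. $\blacksquare$

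\medskip
Thus, for every bounded continuous function $\Phi$ on the space $C_{0T}(\Gamma)$ of continuous paths with the uniform topology,
$$\E\,\Phi(\widehat Y^{\ve,\delta})=\sum_rP\{r^\ve=r\}\,\Phi(y_r^\delta)+o(1),\qquad \ve\da0.\eqno(2.3)$$
It remains to find the law of the route.

\section{Random perturbation of the dynamics}

Let $U_1,V_1,U_2,V_2,\dots$ be independent, with $U_k$ distributed as $U$ and $V_k$ as $V$. For $x>0$, let $g(x)$ be the probability that the walk
$$U_1,\quad U_1+V_1,\quad U_1+V_1+U_2,\quad\dots$$
first enters $[x,\infty)$ by a $U$-step. Put $g(x)=0$ for $x\le0$.

\medskip
\textbf{Lemma 3.1} \textit{Let $0<b<1$. Suppose that each of $U$, $V$ takes values in $[b,1/b]$ and has a density which is at least $b$ on some interval of length $b$. Then there are $q<1$ and $R<\infty$, depending only on $b$, such that}
$$\left|g(x)-\frac{\E U}{\E U+\E V}\right|\le q^{\lfloor x/R\rfloor},\qquad x>0 .$$

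\textit{Proof}: Put $W=U_1+V_1$, $B=2/b$ and $h=g-\E U/\E W$. Conditioning on the first two steps gives
$$g(x)=P\{U\ge x\}+\E\,g(x-W),\qquad x>0.\eqno(3.1)$$

First integrate (3.1) over $(0,z)$, where $z\ge B$. The result is $\E\int_{z-W}^zg(x)\,dx=\E U$, that is,
$$\int_0^Bh(z-y)\,P\{W>y\}\,dy=0,\qquad z\ge B.\eqno(3.2)$$

Next iterate (3.1), whose first term vanishes for $x\ge B$. Fix an integer $N$ with $2Nb>B$ and put $R=NB$. If $f$ is the density of the sum of the first $2N$ steps, then
$$h(x)=\int_0^Rh(x-y)f(y)\,dy,\qquad x\ge R.\eqno(3.3)$$
The function $f$ dominates a translate of the $2N$-fold convolution of $b\mathbf 1_{[0,b]}$, which is continuous and positive on $(0,2Nb)$. So $f\ge\kappa$ on some interval $[a,a+B]\subset[0,R]$, where $\kappa>0$ depends only on $b$.

Now take (3.2) at $z=x-a$, multiply it by $\kappa$ and subtract it from (3.3):
$$h(x)=\int_0^Rh(x-y)\Big[f(y)-\kappa\,\mathbf 1_{[a,a+B]}(y)\,P\{W>y-a\}\Big]dy,\qquad x\ge R .$$
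The bracket is non-negative, and its integral is $1-\kappa\,\E W\le 1-\kappa b=:q$. Hence $|h(x)|\le q\sup_{[x-R,x]}|h|$ for $x\ge R$. Since $|h|\le1$, the statement follows by induction. $\blacksquare$

\medskip
For the rest of this section the $c_j^{(i)}$ are constants, as in Section 3 of [6], and $\delta>0$ is fixed.

\medskip
\textbf{Lemma 3.2} \textit{Suppose that the particle starts in, or has just entered, a well $i$ which contains walls. Given the past, it passes to the left ($j=1$) or the right ($j=2$) part of this well with probability}
$$\frac{C_j^{(i)}}{C_1^{(i)}+C_2^{(i)}}+O(\ve),$$
\textit{where the error is uniform over all pasts.}

\medskip
\textit{Proof}: The current speed $v$ is either $v_0$ or within $O(\ve)$ of the level at the top of $I_i$. So $x=\ve^{-1}\ln(v/v_i^*)$ is at least a positive constant times $1/\ve$.

A collision lowers $\ve^{-1}\ln v$ by $\varphi(\gamma)=-\ve^{-1}\ln(1-\ve\gamma)$. These steps are independent of one another and of the past, and they come from the two sides in turn. The well splits at the collision at which their sum reaches $x$, and the particle is then in the part next to the side just hit.

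Each $\gamma$ has a continuous density, which is bounded away from zero on some interval. Also $\varphi(0)=0$ and $1\le\varphi'\le2$. Therefore Lemma 3.1 applies with $b$ independent of $\ve$, whichever side is hit first. Its error is exponentially small in $1/\ve$, and $\E\varphi(\gamma)=C_j^{(i)}+O(\ve)$ on side $j$. $\blacksquare$

\medskip
For $\delta\ge0$, let $Y^\delta_t$ be the process on $\Gamma$ that starts at the given point and obeys (2.1) on the edges. On reaching an interior vertex along $I_i$, it turns at once to the left or to the right with probabilities $C_j^{(i)}/(C_1^{(i)}+C_2^{(i)})$, $j=1,2$, independently of its earlier turns. The process $Y=Y^0$ is the limit process of [6]. It involves only the constants $c_j^{(i)}$, and not the noise.

\medskip
\textbf{Theorem 3.1} (Theorems 3.1 and 3.2 of [6]) \textit{Let the number of wells be arbitrary and let $T<\infty$. For each $\delta>0$, the process $\widehat Y^{\ve,\delta}$ converges weakly in $C_{0T}(\Gamma)$ to $Y^\delta$ as $\ve\da0$. The process $Y^\delta$ converges weakly to $Y$ as $\delta\da0$.}

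\medskip
\textit{Proof}: Apply Lemma 3.2 successively to the wells of a route $r$. It shows that $P\{r^\ve=r\}$ tends to the product of the turning probabilities along $r$. Together with (2.3), this is the first statement. Both this product and the path $y_r^\delta$ depend continuously on $\delta\ge0$, which gives the second. $\blacksquare$

\medskip
\textbf{Remark:} The first statement does not require $\delta$ to be small. For $\delta=1$ it is the remark that follows Theorem 3.2 in [6].

\section{Random perturbation of the initial point}

Now let $\delta=0$, and let the coefficients depend on the speed. The next lemma is the comparison of strips from Lemma 2.2 of [6], written as a distortion estimate. We include it so that both regularizations are covered.

Let $\phi_j(z)=z-\ve\beta_j(z,\ve)$, $j=1,2$, where the $\beta_j$ are smooth and positive near $[z_0,z_1]\times\{0\}$. Apply $\phi_1,\phi_2,\phi_1,\dots$ to a point $z\in(z_0,z_1]$ until the result is at most $z_0$. Let $S_\ve$ be the set of those $z$ for which the last map is $\phi_1$.

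\medskip
\textbf{Lemma 4.1} \textit{For every integrable function $f$,}
$$\lim_{\ve\da0}\int_{S_\ve}f\,dz=p\int_{z_0}^{z_1}f\,dz,\qquad p=\frac{\beta_1(z_0,0)}{\beta_1(z_0,0)+\beta_2(z_0,0)} .$$

\textit{Proof}: Put $\psi=(\phi_2\circ\phi_1)^{-1}$, $J_0=(z_0,\psi(z_0)]$ and $J_k=\psi^k(J_0)$. These are consecutive intervals with lengths of order $\ve$; we keep those needed to cover $(z_0,z_1]$. The set $S_\ve$ meets $J_0$ in $(z_0,\phi_1^{-1}(z_0)]$, which has relative length $p+O(\ve)$. It meets $J_k$ in the image of this interval under $\psi^k$.

Since $(\ln\psi')'=O(\ve)$, the oscillation of $\ln(\psi^k)'$ on $J_0$ is at most $O(\ve)\sum_{l<k}|J_l|=O(\ve)$. So $S_\ve$ has relative length $p+O(\ve)$ in every $J_k$ contained in $(z_0,z_1]$. This proves the lemma for indicators of intervals, and their linear combinations are dense in $L^1$. $\blacksquare$

\medskip
Consider two wells separated at the level $v^*$, and let $c_1$, $c_2$ belong to the outer walls. Take an interior point of the phase space with speed $v_0>v^*$, and shift it by a random vector which has a density and length at most $\sigma$.

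\medskip
\textbf{Theorem 4.1} (Theorem 2.1 of [6]) \textit{As $\ve\da0$ and then $\sigma\da0$, the process $\widehat Y^{\ve,0}$ converges weakly in $C_{0T}(\Gamma)$ to the process that obeys (2.1) on the edges and enters well $j$ with probability $p_j=c_j(v^*)/(c_1(v^*)+c_2(v^*))$.}

\medskip
\textit{Proof}: For small $\sigma$ the wall that is hit first is not random; by symmetry, let it be the left one. The initial speed has a density $f$. Write $y_{j,v}$ for the solution of (2.1) that starts with speed $v$ and enters well $j$. Take $z_0=v^*$, $z_1=v_0+\sigma$ and $\beta_j=vc_j(v)$. By (2.3) for each initial point and dominated convergence,
$$\E\,\Phi(\widehat Y^{\ve,0})=\int_{S_\ve}\Phi(y_{1,v})f(v)\,dv+\int_{S_\ve^c}\Phi(y_{2,v})f(v)\,dv+o(1).$$
By Lemma 4.1 this tends to $\int\big[p_1\Phi(y_{1,v})+p_2\Phi(y_{2,v})\big]f(v)\,dv$. It remains to let $\sigma\da0$, since $y_{j,v}$ is continuous in $v$. $\blacksquare$

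\section{General potential and two degrees of freedom}

Theorem 4.1 of [6], stated there without proof, concerns motion in a potential $F$ with one interior maximum $H^*$, between walls at $a_1$ and $a_2$. A collision at $a_j$ lowers the energy by $(2\ve c_j-\ve^2c_j^2)(H-F(a_j))$. For a random initial point, Lemma 4.1 with $z=H$ therefore gives branching probabilities proportional to
$$c_j(H^*)\,\big(H^*-F(a_j)\big),\qquad j=1,2 .$$
They agree with the probabilities given in [6] only if $F(a_1)=F(a_2)$.

Theorem 5.1 of [6] concerns a convex billiard. A collision at the boundary point $s$ with angle $\theta$ costs the energy $\ve c(s,\theta)$, after which the angle is randomly perturbed. The probability of entering well 1 is asserted to converge to the share of $\iint c\sin\theta\,ds\,d\theta$ carried by the arc that borders this well.

This cannot hold for every smooth positive $c$. Take the unit disc, let well 1 border the arc $\{\cos s>0\}$, and put
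$$c(s,\theta)=1+\alpha\big(\cos s-\cos(s-2\theta)\big),\qquad|\alpha|\le1/10 .$$
Here $s-2\theta$ is the previous collision point. So, starting from a boundary point $s_0$, the loss after $k$ collisions is $\ve\big(k+\alpha(\cos s_k-\cos s_0)\big)$.

Let $\Delta$ be the excess of the initial energy over the height of the dividing wall, and take $\ve=\Delta/(k-\frac12)$. Then the particle is trapped exactly at the $k$-th collision, and the law of $s_k$ does not depend on $\alpha$. Along this sequence of $\ve$, the probability of entering well 1 is thus the same for all $\alpha$, whatever the intensity of the noise. But $\int_0^\pi c\sin\theta\,d\theta=2+\frac83\alpha\cos s$, so the asserted limit is $\frac12+\frac{4\alpha}{3\pi}$. An additional non-arithmeticity assumption on $c$ is needed, and we do not pursue it here.

\section*{References}

\noindent[1] S.~Asmussen, \textit{Applied Probability and Queues}, 2nd ed., Springer, 2003.

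\noindent[2] J.-B.~Bardet, A.~Christen, J.~Fontbona, Quantitative exponential bounds for the renewal theorem with spread-out distributions, arXiv:1504.06184.

\noindent[3] M.~Brin, M.~Freidlin, On stochastic behavior of perturbed Hamiltonian systems, \textit{Ergodic Theory Dynam. Systems}, \textbf{20}, 55--76, 2000.

\noindent[4] P.~Erd\H{o}s, W.~Feller, H.~Pollard, A property of power series with positive coefficients, \textit{Bull. Amer. Math. Soc.}, \textbf{55}, 201--204, 1949.

\noindent[5] W.~Feller, \textit{An Introduction to Probability Theory and Its Applications}, Vol.~II, 2nd ed., Wiley, 1971.

\noindent[6] M.~Freidlin, W.~Hu, On stochasticity in nearly-elastic systems, arXiv:1203.5468.

\noindent[7] M.~I.~Freidlin, A.~D.~Wentzell, \textit{Random Perturbations of Dynamical Systems}, 2nd ed., Springer, 1998.

\noindent[8] P.~Gabriel, Measure solutions to the conservative renewal equation, arXiv:1704.00582.

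\noindent[9] W.~Hu, On metastability in nearly-elastic systems, \textit{Asymptotic Analysis}, \textbf{79}, 65--86, 2012.

\noindent[10] R.~Shenoy, The discrete renewal theorem with bounded interevent times, arXiv:2510.14020.

\end{document}
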